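# Specht modules with few composition factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Specht modules which remain irreducible in characteristic $p$ are known. We prove that this classification is stable for every prime $p$: if a partition is at distance $d$ from the set of partitions labelling irreducible Specht modules, then its Specht module has at least $\exp(c_pd^2)$ composition factors. The exponent $2$ is best possible. We deduce the same statement for Weyl modules, and a partial analogue for spin characters in characteristic $2$. In particular, almost every irreducible character of $\mathfrak S_n$ has a decomposition number which is exponentially large in $n$.

## 1. Introduction

A basic measure of what happens to an ordinary irreducible character of a finite group in characteristic $p$ is the number of composition factors of its reduction. For symmetric groups, the characters for which this number is $1$ were determined by James and Mathas [JM1, JM2], Lyle [Ly] and Fayers [F1, F2]. For the double covers of the symmetric and alternating groups, Fayers [F3, F4] treated characteristic $2$, and Fayers and Morotti [FM] treated characteristic $3$.

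These theorems do not say how reducible the remaining characters are. Large decomposition numbers occur in Rouquier blocks [CT, LM], but those blocks contain very few of the characters. We know of no earlier lower bound of exponential size which applies to a general Specht module.

Our main result (Theorem 3.2) gives such a bound. The distance between two partitions is the largest difference between the lengths of corresponding diagonals of their Young diagrams. We show that a partition whose Specht module has $L$ composition factors lies within distance $O(\sqrt{\log L})$ of one whose Specht module is irreducible. The constant depends only on $p$, and in particular is independent of $n$. Thus a Specht module with $\exp(o(n))$ composition factors has asymptotically the shape of an irreducible one.

As in [F2, JLM, F4], we induce to Rouquier blocks. This is not enough on its own, because induction can turn a large square into a core. We overcome this in two steps. First we use a deformation of KLR algebras, a case of Webster's unfurling [W], to work on an abacus with $p^j$ runners for any $j$. Then we separate just two of these runners from the others, which allows us to cut the Young diagram wherever we like.

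Section 2 contains the combinatorics we need, and Section 3 gives the algebraic background and the main theorem. Sections 4 and 5 establish the two estimates which are combined in Section 6 to prove it. Section 7 treats Weyl modules, spin characters and random characters. Our result for spin characters controls only part of the shape in general, and we do not treat spin characters in odd characteristic. An index of notation is given at the end.

Throughout, $p$ is a fixed prime and $\mathbb F$ is an algebraically closed field of characteristic $p$. Constants, including those implied by $O(\cdot)$, depend only on $p$.

## 2. Background on partitions

### 2.1. Bead sets and height functions

A *bead set* is a set $X\subset\mathbb Z$ containing all sufficiently negative integers and no sufficiently positive ones. Its elements are *beads*, and the other integers are *gaps*. We have $X=\{z+\lambda_r-r\mid r\geq1\}$ for a unique partition $\lambda$ and integer $z$, called the *charge*. Hooks of $\lambda$ correspond to pairs consisting of a gap $y$ and a bead $b>y$, and the hook length is $b-y$.

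The *height function* of $X$ is
$$h_X(x)=|\{b\in X\mid b\geq x\}|\qquad(x\in\mathbb Z).$$
It equals $z-x$ for $x\ll0$. When $z=0$ we write it as $h_\lambda$. Then $h_\lambda(x)-\max(-x,0)$ is the number of nodes $(r,c)$ of $\lambda$ with $c-r=x$. So the conjugate partition satisfies $h_{\lambda'}(x)=h_\lambda(-x)-x$, and $\operatorname{dur}\lambda=h_\lambda(0)$ is the side of the largest square in $\lambda$. We define
$$d(\lambda,\kappa)=\max_x|h_\lambda(x)-h_\kappa(x)|.$$
If the height functions of two bead sets differ by at most $M$, then so do their charges. Their partitions are then at distance at most $2M$.

### 2.2. The abacus

Given $e\geq2$, we place the integer $je+a$, for $0\leq a<e$, in *row* $j$ and on *runner* $a$. The rows in which runner $a$ has a bead form a bead set, with partition $\lambda^a$ and charge $z_a$, say. We call $X$ *Rouquier* if $z_a-z_{a-1}\geq\sum_b|\lambda^b|$ for $1\leq a<e$. In this case $\lambda$ lies in a Rouquier block, and $(\lambda^0,\dots,\lambda^{e-1})$ is its $e$-quotient.

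The *row function* of $X$ is $H(j)=h_X(je)$, so that row $j$ contains $H(j)-H(j+1)$ beads. For $0\leq k\leq e$ we put
$$u_k(i)=H(i)+ki-\min_j\bigl(H(j)+kj\bigr).$$
Then $u_k\geq0$ and $u_k(i+1)-u_k(i)\leq k$.

A *ladder* is a set of nodes $(r,c)$ on which $r+(e-1)c$ is constant. The *regularisation* $\lambda^{\mathrm{reg}}$ is the unique $e$-regular partition having the same number of nodes as $\lambda$ in every ladder [J].

### 2.3. Littlewood–Richardson coefficients

Let $\delta_{t,m}$ be obtained from $(t,t-1,\dots,1)$ by replacing each node with an $m\times m$ square.

**Lemma 2.1.** *There are constants $t\in\mathbb N$ and $c>0$ such that the following holds for all large $m$. If $\delta_{t,m}$ can be obtained from each of $\alpha$ and $\beta$ by deleting rows and columns, then some Littlewood–Richardson coefficient $c^\nu_{\alpha\beta}$ is at least $\exp(cm^2)$.*

*Proof.* The Littlewood–Richardson rule gives $c^{\nu+(1^k)}_{\alpha+(1^k),\beta}\geq c^\nu_{\alpha\beta}$, and conjugation gives the corresponding inequality for inserting a row. So we may assume $\alpha=\beta=\delta_{t,m}$.

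Let $r=m^2t(t+1)/2$, and let $\Pi$ be the product of the hook lengths of $\alpha$. Every irreducible character of $\mathfrak S_{2r}$ has degree at most $\sqrt{(2r)!}$, so comparing degrees gives $\sum_\nu c^\nu_{\alpha\alpha}\geq\sqrt{(2r)!}/\Pi^2$. For each $k=1,\dots,t$, one antidiagonal of the diagram consists of $t+1-k$ squares, in which all hook lengths are less than $2km$. Since $\int_0^12(1-x)\log x\,dx=-\frac32$, we obtain
$$\log\Pi\leq r\left(\log(2tm)-\tfrac32+\epsilon_t\right),$$
where $\epsilon_t\to0$ as $t\to\infty$, independently of $m$. Also $\log\sqrt{(2r)!}\geq r(2\log(tm)-1)$. Hence
$$\log\sum_\nu c^\nu_{\alpha\alpha}\geq r(2-\log4-2\epsilon_t).$$
Fix $t$ such that the bracket is positive. There are only $\exp(O(m))$ partitions $\nu$, and the result follows. ∎

### 2.4. Polygons

Put
$$\Sigma_0=\{0,1\}\cup\{kp^{-j}\mid 1\leq k<p,\ j\geq1\},\qquad \Sigma=\Sigma_0\cup\{1-s\mid s\in\Sigma_0\}.$$
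A *polygon* is a convex piecewise linear function, with finitely many pieces and slopes in $-\Sigma$, which vanishes for large arguments. Its domain is $\mathbb R$ or a half-line $[b,\infty)$. It is a *Carter polygon* if its slopes lie in $-\Sigma_0$. A partition is *Carter* if the $p$-adic valuation $\nu_p$ of the hook length is constant on each column.

Define $P_0=\varnothing$ and $P_1=\mathbb Z$. Let $P_{kp^{-j}}$ consist of the integers congruent to one of $0,p^{j-1},\dots,(k-1)p^{j-1}$ modulo $p^j$. The sets $P_s$ increase with $s\in\Sigma_0$.

**Lemma 2.2.** *Suppose $\phi$ is a Carter polygon on $[0,\infty)$ with initial slope $-s_0$. There is a finite set $Y\subset P_{s_0}$ of non-negative integers such that:*

1. *$|Y\cap[x,\infty)|=\phi(x)+O(1)$ for $x\geq0$;*
2. *if $y\geq0$ and $y\notin Y$, then $\nu_p(b-y)$ is the same for all $b\in Y$ with $b>y$.*

*In particular, $Y\cup\mathbb Z_{<0}$ is a bead set of a Carter partition.*

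*Proof.* Let $Q=(p-1)!$. For $0<r\leq\phi(0)$, let $-s(r)$ be the right derivative of $\phi$ at the point where $\phi=r$. Then $s(r)$ is weakly increasing in $r$.

Let $\tilde\phi$ start at height $Q\lfloor\phi(0)/Q\rfloor$, descend from each height $iQ$ to $(i-1)Q$ with slope $-s(iQ)$, and then remain zero. Its rate of descent at height $r$ is at least $s(r)$, and is at most $s(r+Q)$ whenever this is defined. Hence $\phi-Q\leq\tilde\phi\leq\phi$.

A descent through $Q$ at rate $kp^{-j}$ has length divisible by $p^j$, so $\tilde\phi$ has integer breakpoints. Let $-\sigma(y)$ be its slope on $[y,y+1]$, and put $Y=\{y\geq0\mid y\in P_{\sigma(y)}\}$. Then $|Y\cap[x,\infty)|$ equals $\tilde\phi(x)$ at the breakpoints, and differs from it by at most $p$ elsewhere. This proves (1).

For (2), every $b\in Y$ with $b>y$ lies in $P_{\sigma(y)}$, while $y$ does not. If such $b$ exists, write $\sigma(y)=kp^{-j}$. Then $\nu_p(b-y)=\min(\nu_p(y),j-1)$. ∎

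## 3. Representations of symmetric groups and the main theorem

### 3.1. Specht modules and Weyl modules

We write $\operatorname{cl}M$ for the composition length of a module $M$, and $L(\lambda)$ for that of the Specht module $S^\lambda$ over $\mathbb F$. Let $\Delta^\alpha$ be the Weyl module of highest weight $\alpha'$ for $GL_N(\mathbb F)$, with $N$ large. The Schur functor shows that $\operatorname{cl}\Delta^\alpha\geq L(\alpha)$.

**Theorem 3.1** [JM1, JM2, Ly, F1, F2].

1. *$\Delta^\kappa$ is irreducible if and only if $\kappa$ is Carter.*
2. *For $p=2$, $S^\kappa$ is irreducible if and only if $\kappa$ or $\kappa'$ is Carter or $\kappa=(2^2)$.*
3. *For odd $p$, $S^\kappa$ is irreducible if and only if every node with hook length divisible by $p$ lies in a row or a column on which the valuation of the hook length is constant.*

We can now state our main result.

> **Theorem 3.2.** *For every prime $p$ there is $c_p>0$ with the following property. For every partition $\lambda$ there is a partition $\kappa$ such that $S^\kappa$ is irreducible in characteristic $p$ and*
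> $$L(\lambda)\geq\exp\bigl(c_p\,d(\lambda,\kappa)^2\bigr).$$

The partitions $\lambda$ and $\kappa$ need not have the same size.

### 3.2. KLR algebras

For $e\geq2$, let $R^e_n$ be the level one cyclotomic KLR algebra of type $A^{(1)}_{e-1}$ over $\mathbb F$. We assume no relation between $e$ and $p$. This algebra has Specht modules $S_e^\lambda$, whose formal characters count standard tableaux by residue sequence. We label its simple modules $D^\mu_e$ by $e$-regular partitions, and put $L_e(\lambda)=\operatorname{cl}S_e^\lambda$.

We use the following facts. See [M] for a survey of this theory.

**(K1)** $R_n^p\cong\mathbb F\mathfrak S_n$ [BK], and $L_p=L$. The formal characters of the simple modules are linearly independent [KL].

**(K2)** There are exact functors $\mathrm e_i$ and $\mathrm f_i$, which act on classes of Specht modules by removing or adding a node of residue $i$ in all possible ways. If $D$ is simple and $\mathrm f_i^{a+1}D=0$, then the divided power $\mathrm f_i^{(a)}[D]$ is zero or the class of a simple module. The same holds for $\mathrm e_i$ [LV, KK].

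**(K3)** If $[S_e^\lambda:D_e^\mu]>0$, then $\mu$ dominates $\lambda$ and has the same $e$-core. Moreover $[S_e^\lambda:D_e^{\lambda^{\mathrm{reg}}}]\geq1$, with equality if $\lambda$ is $e$-regular. The inequality follows from the regularisation theorem in characteristic zero, since decomposition numbers over $\mathbb F$ are at least as large.

**(K4)** Suppose $\lambda=(\lambda^+,\lambda^-)$ and $\mu=(\mu^+,\mu^-)$ lie in the same block, with $\mu$ being $e$-regular. Suppose $\lambda^+$ and $\mu^+$ lie in the same block and each have $N$ parts, all greater than $C$, while the parts of $\lambda^-$ and $\mu^-$ are at most $C$. Then
$$[S_e^\lambda:D_e^\mu]=b\,[S_e^{\lambda^+}:D_e^{\mu^+}],$$
where $b$ is independent of $\lambda^+$ and $\mu^+$. This is the level one case of the diagonal cut theorem of Bowman and Speyer [BS, Main Theorem and Corollary], which holds over any field.

A familiar consequence of (K2) is the following.

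**Lemma 3.3.** *If $\mu$ is obtained from $\lambda$ by adding all the addable nodes of one residue, then $L_e(\mu)\leq L_e(\lambda)$.*

*Proof.* If there are $a$ such nodes, of residue $i$, then $\mathrm f_i^{(a)}[S_e^\lambda]=[S_e^\mu]$ and $\mathrm f_i^{a+1}S_e^\lambda=0$. Now apply (K2) to each composition factor. ∎

### 3.3. Increasing the number of runners

The next proof uses the unfurling construction of [W]. In characteristic $p$, the cover of the cyclic quiver which it produces closes up after $p$ turns.

**Proposition 3.4.** *We have $L_{pe}(\lambda)\leq L_e(\lambda)$ for every $e\geq2$. Hence $L_e(\lambda)\leq L(\lambda)$ whenever $e$ is a power of $p$.*

*Proof.* Recall from [KL, R] that the KLR algebra associated with polynomials $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ over a field $K$ embeds in $\bigl(\bigoplus_{\mathbf i}K(y_1,\dots,y_n)1_{\mathbf i}\bigr)\rtimes\mathfrak S_n$, with
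$$\psi_r1_{\mathbf i}=\begin{cases}(y_r-y_{r+1})^{-1}(s_r-1)1_{\mathbf i}&(i_r=i_{r+1}),\\ s_rP_{i_ri_{r+1}}(y_r,y_{r+1})1_{\mathbf i}&(i_r\neq i_{r+1}).\end{cases}\tag{$*$}$$
In affine type $A$, we take $P_{ij}=v-u$ if $j=i+1$, and $P_{ij}=1$ otherwise. The level one quotient is obtained by setting $y_1=0$, and $1_{\mathbf i}=0$ unless $i_1=0$.

Let $\mathcal O=\mathbb F[t]_{(t)}$ and $K=\mathbb F(t)$. Let $A$ be the KLR algebra over $\mathcal O$ with vertex set $\mathbb Z/e$, with $P_{-1,0}$ changed to $v-u-t$. Let $B$ be the undeformed KLR algebra over $K$ with vertex set $\mathbb Z/pe$, localised at the symmetric polynomials with non-zero constant term. Every polynomial with non-zero constant term is invertible in $B$.

For $a\in\mathbb Z/pe$ put $\ell(a)=\lfloor a/e\rfloor\in\mathbb F_p$. In $B$, define
$$Y_r=\sum_{\mathbf a}\bigl(y_r+t\ell(a_r)\bigr)1_{\mathbf a},\qquad E_{\mathbf i}=\sum_{\mathbf a\equiv\mathbf i\ (\mathrm{mod}\ e)}1_{\mathbf a}.$$
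Define $\Psi_r$ by $(*)$, using $Y_r$, $E_{\mathbf i}$ and the deformed polynomials. These elements satisfy the relations of $A$, since $\mathfrak S_n$ permutes the $Y_r$ and $E_{\mathbf i}$ in the usual way.

We check that $\Psi_r\in B$. Write $(a,b)=(a_r,a_{r+1})$.

- If $a\equiv b\pmod e$ and $a\neq b$, then $\psi_r1_{\mathbf a}=s_r1_{\mathbf a}$, and $Y_r-Y_{r+1}$ has non-zero constant term on both $1_{\mathbf a}$ and $1_{s_r\mathbf a}$.
- If $b\equiv a+1\pmod e$, the deformed polynomial evaluates to $y_{r+1}-y_r+t(\ell(b)-\ell(a+1))$. This is a multiple of the undeformed $P_{ab}(y_r,y_{r+1})$.
- In all other cases $\Psi_r1_{\mathbf a}=\psi_r1_{\mathbf a}$.

So we have a homomorphism $A\to B$.

Now let $D$ be a simple $R^{pe}_n$-module. The $y_r$ act nilpotently, so $D\otimes K$ is a $B$-module, and hence an $A$-module. It satisfies the level one relations because $\ell(0)=0$. The eigenvalues of the $Y_r$ lie in $\mathcal O$. The KLR spanning set therefore shows that $A$ acts through a finitely generated $\mathcal O$-module, so $D\otimes K$ contains an $A$-stable lattice.

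Reducing this lattice modulo $t$ gives a non-zero $R_n^e$-module, whose formal character is that of $D$ with residues read modulo $e$. This reduction of residues takes the character of $S^\lambda_{pe}$ to that of $S^\lambda_e$, so (K1) completes the proof. ∎

## 4. Rouquier blocks

### 4.1. Composition length in Rouquier blocks

The following is a form of the known decomposition number formula for Rouquier blocks [CT, LM, T]. We explain why it holds for arbitrary $e$ and $\mathbb F$.

**Proposition 4.1.** *Suppose $\lambda$ has a Rouquier bead set. Then*
$$L_e(\lambda)=\sum\ \prod_{a=0}^{e-1}c^{\lambda^a}_{\alpha^a\beta^a}\ \prod_{a=1}^{e-1}\operatorname{cl}\bigl(\Delta^{\alpha^a}\otimes\Delta^{(\beta^{a-1})'}\bigr),$$
*summing over all partitions $\alpha^a,\beta^a$ with $\alpha^0=\beta^{e-1}=\varnothing$.*

*Proof.* Let $w$ be the weight of the block, and take $N\geq w$. By Evseev and Kleshchev [EK, Theorem A], the block is Morita equivalent over $\mathbb Z$ to a Turner double. This algebra is non-negatively graded, and its degree zero part is the degree $w$ Schur algebra of $GL_N^{e-1}$. Composition length can therefore be computed after restricting to this Schur algebra.

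In the construction of the equivalence, the weight idempotents correspond to the Gelfand–Graev idempotents. These are given by products of the divided power operators
$$\mathrm f_a^{(r)}\cdots\mathrm f_1^{(r)}\,\mathrm f_{a+1}^{(r)}\cdots\mathrm f_{e-1}^{(r)}\,\mathrm f_0^{(r)}\qquad(1\leq a<e),$$
with residues numbered by runners. In a Rouquier block, such an operator adds $r$ nodes to the quotient, forming a vertical strip in component $a$ and a horizontal strip in component $a-1$, each possibility occurring once [CT, Lemma 3.1]. By the Pieri rules, the $GL_N^{e-1}$-module corresponding to $S_e^\lambda$ has character
$$\sum\ \prod_ac^{\lambda^a}_{\alpha^a\beta^a}\ \prod_{a\geq1}s_{(\alpha^a)'}(x^{(a)})\,s_{\beta^{a-1}}(x^{(a)}).$$
Its composition length is as stated. ∎

**Corollary 4.2.** *Suppose $\lambda$ has a Rouquier bead set.*

1. *If $1\leq a\leq e-2$ and $\gamma\subseteq\lambda^a$, then $L_e(\lambda)\geq\operatorname{cl}\Delta^\gamma\geq L(\gamma)$.*
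2. *$L_e(\lambda)\geq c^\nu_{\lambda^{e-1},(\lambda^{e-2})'}$ for every $\nu$.*
3. *If $\lambda^a=\varnothing$ for all $a<e-1$, then $L_e(\lambda)=\operatorname{cl}\Delta^{\lambda^{e-1}}$.*

*Proof.* For (1), take a non-zero term with $\alpha^a=\gamma$. For (2), take one with $\beta^{e-2}=\lambda^{e-2}$. In (3) there is only one term. ∎

### 4.2. Inducing to a Rouquier block

Call a bead set *sorted* if the beads in each row occupy the rightmost positions. A sorted bead set is determined by its row function. For $1\leq k<e$ define
$$(R_kH)(j)=\min\{H(j-1),\,H(j)+k\}.$$

**Lemma 4.3.** *Suppose $\lambda$ has a bead set with row function $H$, and $H^*$ is obtained from $H$ by a sequence of operators $R_k$. Then $H^*$ is the row function of a sorted bead set, whose partition $\lambda^*$ satisfies $L_e(\lambda^*)\leq L_e(\lambda)$.*

*Proof.* The operation in Lemma 3.3 moves beads from one runner to the next wherever possible. Repeating it, we can sort any bead set without changing its row function.

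Suppose the bead set is sorted, with $n(j)$ beads in row $j$. Translating it by $k$ does not change the partition, and leaves $\min(n(j-1),k)+\max(n(j)-k,0)$ beads in row $j$. The new row function is
$$H(j)+\min(n(j-1),k)=(R_kH)(j).$$
Now sort again, and repeat. ∎

We record the effect of applying each of $R_{k_0},\dots,R_{e-1}$ exactly $T$ times. Let $K$ be the convex function which has slope $-e$ on $(-\infty,0]$, has slopes $-(e-1),\dots,-k_0$ on the next $e-k_0$ intervals of length $T$, and is zero after that. Choose $B$ such that the rows $i<-B$ of the original bead set are full and the rows $i\geq B$ are empty. Then
$$H^*(j)=\min_{i\in\mathbb Z}\bigl(H(i)+K(j-i)\bigr)=\min_{|i|\leq B}\bigl(H(i)+K(j-i)\bigr).\tag{$\dagger$}$$
Indeed, the definition of $R_k$ gives the minimum over $0\leq j-i\leq(e-k_0)T$. The range can be changed because the slopes of $H$ and $K$ lie in $[-e,0]$. It follows that $H^*(j)-H^*(j+1)$ lies between the least and greatest absolute slopes of $K$ on $[j-B,j+B+1]$.

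**Proposition 4.4.** *Suppose $X$ is a bead set of $\lambda$. There is a Rouquier bead set whose partition $\lambda^*$ satisfies $L_e(\lambda^*)\leq L_e(\lambda)$ and has the following property. For $0\leq k<e$, the partition $\lambda^{[k]}$ on runner $e-1-k$ has a bead set with height function*
$$G_k(z)=\min_i\bigl(u_k(i)+\max(i-z,0)\bigr).$$
*Moreover, $\operatorname{dur}\lambda^{[k]}=\min_i\max\{u_k(i),u_{k+1}(i)\}$.*

*Proof.* Take $k_0=1$ and $T$ large. The slope of $K$ changes from $-(k+1)$ to $-k$ at $y=(e-1-k)T$. So runner $e-1-k$ is full before row $y-B$ and empty from row $y+B$ onwards. The intervening rows each contain $k$ or $k+1$ beads.

Consequently, for $|z|\leq B$, the number of beads on this runner in rows $\geq y+z$ differs from $H^*(y+z)+kz$ by a constant. By $(\dagger)$ the same is true of $G_k(z)$. Both quantities vanish for $z\geq B$ and have slope $-1$ for $z\leq-B$, so they are equal for all $z$.

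Thus the quotient is independent of $T$, while the differences between consecutive charges tend to infinity with $T$. So the bead set is Rouquier for large $T$.

Finally, $u_{k+1}(i)=u_k(i)+i-z_0$ for some integer $z_0$. Then $G_k(z)=z_0-z$ for $z\ll0$, so $\operatorname{dur}\lambda^{[k]}=G_k(z_0)$. This is the stated minimum. ∎

### 4.3. The corner estimate

**Lemma 4.5.** *There is $c>0$ such that for all large $D$ some partition $\gamma\subseteq(D^D)$ has $L(\gamma)\geq\exp(cD^2)$.*

*Proof.* Take $t$ from Lemma 2.1, and put $m=\lfloor D/(2p^2t)\rfloor$. On the abacus with $p$ runners, give runner $a$ the partition $\delta_{t,m}$ and the charge $2tma$. All hooks of the resulting partition $\gamma$ lie within $2ptm$ consecutive rows of the abacus, so $\gamma\subseteq(D^D)$.

Every bead on runner $a-1$ lies in an earlier row than every gap on runner $a$. So each $R_k$ just increases the charges of the last $k$ runners by $1$, and we reach a Rouquier bead set with the same quotient. Now apply Lemma 4.3, Corollary 4.2(2) and Lemma 2.1. ∎

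**Proposition 4.6.** *There is a constant $C_0$, independent of $e$, such that the following holds. For any bead set of a partition $\xi$ and any $1\leq k\leq e-2$, there is $i\in\mathbb Z$ with*
$$\max\{u_k(i),u_{k+1}(i)\}\leq C_0\Bigl(1+\sqrt{\log L_e(\xi)}\Bigr).$$

*Proof.* By Proposition 4.4, the minimum of the left-hand side is $D=\operatorname{dur}\xi^{[k]}$. If $D$ is large, then $\xi^{[k]}$ contains the partition $\gamma$ of Lemma 4.5. Proposition 4.4 and Corollary 4.2(1) then give $L_e(\xi)\geq\exp(cD^2)$. ∎

## 5. Cutting a partition

Proposition 4.6 says that some point of the graph of $H$ is close to both of two consecutive supporting lines. We also need to show that the graph cannot move far from a supporting line and then return to it. To see such an excursion, we cut the partition in the middle of it.

**Proposition 5.1.** *Suppose $e\geq4$, and $\lambda$ has a bead set with row function $H$. Put*
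$$H^\flat(z)=\min_{i\geq z}\bigl(H(i)+(e-2)(i-z)\bigr).$$
*For any $z_1\in\mathbb Z$ there is a bead set whose rows $z<z_1$ are full, whose row function equals $H^\flat$ for $z\geq z_1$, and whose partition $\xi$ satisfies $L_e(\xi)\leq L_e(\lambda)$.*

*Proof.* Apply Lemma 4.3 and $(\dagger)$ with $k_0=e-2$ and $T$ large, to obtain $\lambda^*$. In its sorted bead set:

- the rows $j<-B$ are full;
- the rows $j\geq B$ contain at most $e-1$ beads;
- the rows $j\geq T+B$ contain at most $e-2$ beads.

Also $H^*(2T+z)=H^\flat(z)$ for $z\geq z_1$.

Put $J=2T+z_1$, and let $\xi$ be obtained by filling all rows before $J$. After translation this is the required bead set, and it remains to prove that $L_e(\xi)\leq L_e(\lambda^*)$.

Let $N$ be the number of beads in rows $\geq J$; we may assume $N>0$. Let $C$ be the number of gaps in earlier rows. None of these $N$ beads lies on runner $0$, so $\xi$ is $e$-regular with exactly $N$ parts. We have
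$$\lambda^*=(\lambda^+,\nu),\qquad\lambda^+=\xi+(C^N),\qquad\nu_1\leq C.$$

*Step 1: the first part of $\nu^{\mathrm{reg}}$ is at most $C$.* Let $(r,c)$ be the last node in a row of $\nu$, and $b$ the corresponding bead. The interval $[b,Je)$ contains $r$ beads and $C-c$ gaps. It suffices to show that $r-(e-1)(C-c)<e$, since then $\nu$ does not meet the ladder containing $(1,C+1)$.

Give beads weight $1$ and gaps weight $1-e$. A complete row has weight $e$ if it is full, $0$ if it has one gap, and at most $-e$ otherwise. Since $c\geq1$, the bead $b$ lies in a row $j\geq-B$. If $j\geq B$, the weight of $[b,Je)$ is at most $e-1$. Otherwise it is at most $2Be-e(J-T-B)$, which is negative for large $T$. This proves the claim.

It follows that $(\lambda^*)^{\mathrm{reg}}=(\lambda^+,\nu^{\mathrm{reg}})$. We apply (K4) with lower parts $\nu$ and $\nu^{\mathrm{reg}}$. Taking $\mu^+=\lambda^+$ and using (K3) shows that the factor $b$ in (K4) is positive. Hence
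$$L_e(\lambda^*)\geq\sum_{\mu\,:\,\mu_N>C}[S_e^{\lambda^+}:D_e^\mu].\tag{$\ddagger$}$$

*Step 2: the right-hand side of $(\ddagger)$ is at least $L_e(\xi)$.* We represent partitions with at most $N$ parts by $N$ beads in non-negative positions. For $\xi$, runner $0$ is empty. We can add a column of length $N$ by moving all the beads from runner $e-1$ to runner $0$, then all those from runner $e-2$ to runner $e-1$, and so on. Each move is onto an empty runner. Repeating this cyclically $C$ times gives $\lambda^+$.

Let $E$ be the product of divided powers of the $\mathrm e_i$ which reverses these moves. Then $E[S_e^{\lambda^+}]=[S_e^\xi]$, and every exponent is maximal at the stage where it is applied. By (K2), $L_e(\xi)$ is the number of composition factors $D_e^\mu$ of $S_e^{\lambda^+}$ with $E[D_e^\mu]\neq0$.

For such $\mu$ we have $E[S_e^\mu]\neq0$. By (K3), $\mu$ has at most $N$ parts, and has the same number of beads as $\lambda^+$ on each runner. So when $E$ is applied to $[S_e^\mu]$, each factor must move every bead on the relevant runner. Each bead therefore decreases by $C$ and finishes off runner $0$. Hence $\mu_N>C$, as required. ∎

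For the rest of this section and the next, we fix $\lambda$ and put
$$m=\Bigl\lceil C_0\bigl(1+\sqrt{\log L(\lambda)}\bigr)\Bigr\rceil .$$

**Proposition 5.2.** *Suppose $e$ is a power of $p$, $1\leq k\leq e-3$ and $M\geq m$. If $i_-\leq i_0\leq i_+$ and $u_k(i_\pm)\leq M$, then*
$$\left\lfloor\frac{u_k(i_0)}{k+1}\right\rfloor\leq(3k+2)M+k^2+k.$$

*Proof.* Let $t$ be the left-hand side; we may assume $t>2M$. Put $z_0=i_0-t$ and
$$u^\flat(z)=\min_{i\geq z}\bigl(u_k(i)+(e-2-k)(i-z)\bigr).$$
This differs from $H^\flat(z)+kz$ by a constant. It satisfies $0\leq u^\flat\leq u_k$ and $u^\flat(z+1)-u^\flat(z)\leq k$.

On $[z_0,i_0]$ we have $u_k\geq u_k(i_0)-kt\geq t$. Hence $i_-<z_0$, and since $e-2-k\geq1$ we also have $u^\flat(z_0)\geq t$. Let $z_1$ be minimal such that $u^\flat>2M$ throughout $[z_1,z_0]$. This exists because $u^\flat(i_-)\leq M$. Then
$$u^\flat(z_1)\leq2M+k,\qquad t\leq2M+k+k(z_0-z_1).$$

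Apply Proposition 5.1 at $z_1$, and let $v_k,v_{k+1}$ be the analogues of $u_k,u_{k+1}$ for the resulting bead set. By Proposition 3.4 its partition $\xi$ has $L_e(\xi)\leq L(\lambda)$. So Proposition 4.6 gives $z$ with $v_k(z),v_{k+1}(z)\leq M$. Both functions decrease on $(-\infty,z_1]$, so we may take $z\geq z_1$.

Now $M\geq v_k(z)\geq u^\flat(z)-u^\flat(i_+)$ gives $u^\flat(z)\leq2M$, and hence $z>z_0$. Therefore
$$M\geq v_{k+1}(z)\geq u^\flat(z)+z-u^\flat(z_1)-z_1>z_0-z_1-2M-k.$$
So $z_0-z_1<3M+k$, which gives the bound on $t$. ∎

## 6. Proof of the main theorem

### 6.1. Approximation by a polygon

Write $h=h_\lambda$. For $s\in\Sigma$, let $g_s$ be the highest line of slope $-s$ lying weakly below $h$, and put $F_s=h-g_s\geq0$. Then
$$g=\max_{s\in\Sigma}g_s$$
is a polygon, with $g(x)=-x$ for $x\ll0$. It has finitely many pieces because $g_s$ passes through $(\lambda_1,0)$ for all small $s$, and similarly for $s$ close to $1$.

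**Theorem 6.1.** *We have $h(x)=g(x)+O(m)$ for all $x\in\mathbb Z$.*

*Proof.* Conjugating $\lambda$ preserves $m$ and replaces $F_s(x)$ by $F_{1-s}(-x)$. Also $F_s(x+1)-F_s(x)\leq s$. So if $s=k/e$, then
$$u_k(i)\leq F_s(ie)\leq u_k(i)+k.$$

*Claim 1. If $s<s'$ are consecutive in $\Sigma\cap(0,1)$, there is $z$ with $F_s(z),F_{s'}(z)\leq m+p$.*

By conjugation we may assume $s<\frac12$. Then $s=k/e$ and $s'=(k+1)/e$, where $e$ is a power of $p$ and $1\leq k\leq\min(p-1,e-2)$. So the claim follows from Propositions 3.4 and 4.6. We choose such a point for each consecutive pair, and call it a *corner point*.

*Claim 2. If $s\in\Sigma\cap(0,1)$, $x_-\leq x\leq x_+$ and $F_s(x_\pm)\leq m+p$, then $F_s(x)=O(m)$.*

We may assume $s\leq\frac12$. Then $s=k/e$, where $e$ is a power of $p$ and $1\leq k\leq\min(p+2,e-3)$. Here we write $s$ in lowest terms, except that we use $\frac48$ for $\frac12$ and $\frac39$ for $\frac13$.

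Put $i_\pm=\lceil x_\pm/e\rceil$ and $i_0=\lfloor x/e\rfloor$. If $i_0<i_-$, then $x-x_-<e$, and so $F_s(x)\leq m+p+k$. Otherwise Proposition 5.2 applies with $M=m+p+k$, and $F_s(x)\leq u_k(i_0)+2k=O(m)$. This proves the claim.

Now take any $x$. We must find $s\in\Sigma$ with $F_s(x)=O(m)$. If there are corner points weakly on both sides of $x$, then this is true of the corner points of two adjacent pairs. Claim 2 applies to the element common to these pairs.

Otherwise, by conjugation, we may assume that every corner point $z$ is less than $x$. We have $z\geq-h(z)$, and $g_s(z)\leq s(\lambda_1-z)$. So the corner point of the pair $s<s'$ satisfies
$$(1-s)h(x)\leq(1-s)h(z)\leq m+p+s\lambda_1.$$
Letting $s\to0$ gives $F_0(x)=h(x)\leq m+p$. ∎

### 6.2. Constructing an irreducible Specht module

*Proof of Theorem 3.2.* If $L(\lambda)=1$, take $\kappa=\lambda$. Otherwise $m=O(\sqrt{\log L(\lambda)})$, so it suffices to find $\kappa$ with $S^\kappa$ irreducible and $h_\kappa=g+O(m)$.

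**Case 1: $p$ is odd.** Here $\frac12\notin\Sigma$. Let $b$ be the point where the slope of $g$ crosses $-\frac12$. The functions
$$\phi_+(x)=g(b+x),\qquad\phi_-(x)=g(b-x)+b-x\qquad(x\geq0)$$
are Carter polygons with slopes greater than $-\frac12$. Let $Y_\pm$ be the sets given by Lemma 2.2, and let $\kappa$ be the partition with bead set
$$X=Y_+\cup\{x<0\mid -1-x\notin Y_-\}.$$
Counting beads gives $h_X(x)=g(b+x)+O(1)$ for all $x$. So $X$ has charge $-b+O(1)$, and $h_\kappa=g+O(1)$.

Consider the hook given by a gap $y$ and a bead $x>y$. If $y\geq0$, then Lemma 2.2(2) shows that the valuation is constant on its column. If $x<0$, the valuation is constant on its row in the same way. If $y<0\leq x$, then modulo $p$ we have $x\in\{0,\dots,\frac{p-3}2\}$ and $y\in\{-1,\dots,-\frac{p-1}2\}$, so $p\nmid x-y$. Hence $S^\kappa$ is irreducible by Theorem 3.1(3).

**Case 2: $p=2$.** Take $e=2$ in Proposition 4.4, and put $\alpha=\lambda^{[0]}$ and $\beta=(\lambda^{[1]})'$. The formula for $G_k$ shows that conjugating $\lambda$ interchanges $\alpha$ and $\beta$. We first prove that
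$$\min(\operatorname{dur}\alpha,\operatorname{dur}\beta)=O(m).$$

Choose $b$ such that the slopes of $g$ are at most $-\frac12$ before $b$ and at least $-\frac14$ after $b$. We have $G_0(z)=\min_{i\geq z}(h(2i)+i-z)$. By Theorem 6.1, $G_0(z)=g(2z)+O(m)$ for $z\geq b/2$, while $G_0(z)+z$ varies by only $O(m)$ for $z\leq b/2$.

So the beads at positions $z\leq b/2$ give parts of $\alpha$ of size $O(m)$. Beyond $b/2$, an interval of length $l$ contains at most $l/2+O(m)$ beads. Hence there is a constant $C_1$ such that
$$\alpha_{r+q}>C_1m\quad\Longrightarrow\quad\alpha_r-\alpha_{r+q}\geq q-C_1m.$$

Take $t$ from Lemma 2.1, and suppose $\operatorname{dur}\alpha\geq3tq$ with $q>C_1m$. For $0\leq i<t$, select rows $3iq+1,\dots,3iq+q$, together with $q$ columns $c$ satisfying $\alpha_{3iq+3q}<c\leq\alpha_{3iq+q}$. These columns exist by the last inequality. Deleting all other rows and columns leaves $\delta_{t,q}$.

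The same applies to $\beta$. So if both $\operatorname{dur}\alpha$ and $\operatorname{dur}\beta$ are at least $3tq$, with $q>C_1m$ large, then Corollary 4.2(2) and Lemma 2.1 give $L(\lambda)\geq\exp(cq^2)$. This forces $q=O(m)$, as claimed.

Conjugating if necessary, assume $\operatorname{dur}\beta=O(m)$. By Proposition 4.4 there is a point at which both $F_{1/2}$ and $F_1$ are $O(m)$. For $s=\frac\theta2+(1-\theta)\in\Sigma$ with $0<\theta<1$, comparing parallel lines at this point gives
$$g_s\leq\theta g_{1/2}+(1-\theta)g_1+O(m).$$
So omitting all $s\in(\frac12,1)$ from the definition of $g$ changes it by $O(m)$, and leaves a Carter polygon. Apply Lemma 2.2 to its restriction to $[b',\infty)$, for an integer $b'\ll0$. We obtain a Carter partition $\kappa$ with $h_\kappa=g+O(m)$, and $S^\kappa$ is irreducible by Theorem 3.1(2). ∎

## 7. Weyl modules, spin characters and random characters

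### 7.1. Weyl modules

**Theorem 7.1.** *Suppose $\alpha$ is a partition, and put $m=1+\sqrt{\log\operatorname{cl}\Delta^\alpha}$. Then $h_\alpha$ is within $O(m)$ of a Carter polygon. Furthermore, there is a partition $\kappa$ with $\Delta^\kappa$ irreducible and*
$$\operatorname{cl}\Delta^\alpha\geq\exp\bigl(c\,d(\alpha,\kappa)^2\bigr),$$
*where $c>0$ depends only on $p$.*

*Proof.* Let $l=\alpha'_1$. Take a Rouquier bead set $X$ with $e=p$, in which the last runner has partition $\alpha$ and charge $0$, and the other runners have empty partitions and charges less than $-l$. By Corollary 4.2(3) and Theorem 6.1, there is a polygon $g$ with
$$h_\alpha(z)=h_X(pz)=g(pz)+O(m)\qquad(z\geq-l).$$
On $[-l,\infty)$ put $\phi(z)=\min_{y\geq z}(g(py)+y-z)$, and extend $\phi$ to the left with slope $-1$. This is a Carter polygon. It is within $O(m)$ of $h_\alpha$, because the slopes of $h_\alpha$ are at least $-1$.

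Lemma 2.2 now gives a Carter partition $\kappa$ with $d(\alpha,\kappa)=O(m)$. This suffices if $\Delta^\alpha$ is reducible; otherwise take $\kappa=\alpha$. ∎

### 7.2. Spin characters in characteristic 2

Here $p=2$. For a strict partition $\lambda$ of $n$, let $L^{\mathrm{sp}}(\lambda)$ be the number of composition factors in the reduction of an irreducible spin character of $\tilde{\mathfrak S}_n$ labelled by $\lambda$. For $x\in\mathbb Z$, define
$$\Phi_\lambda(x)=\min_{y\geq\max(x,1)}\left(\lambda'_y+\frac{y-x}4\right).$$
If the parts of $\lambda$ differ by at least $4$, then $\Phi_\lambda(x)$ is within $1$ of $\lambda'_x$ for all $x\geq1$. In that case the next theorem controls the whole shape.

**Theorem 7.2.** *Suppose $\lambda$ is strict, and put $m=1+\sqrt{\log L^{\mathrm{sp}}(\lambda)}$. On $[1,\infty)$, the function $\Phi_\lambda$ is within $O(m)$ of a polygon. Furthermore, there is a strict partition $\kappa$, whose spin character is irreducible in characteristic $2$, such that $\Phi_\lambda(x)=\kappa'_x+O(m)$ for all $x\geq1$.*

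*Proof.* Put $\lambda(0)=\lambda$, and obtain $\lambda(t+1)$ from $\lambda(t)$ by adding all spin-addable nodes of spin residue $t$ modulo $2$. By the spin branching rule [F4, Proposition 4.11], the maximal divided power of $\mathrm f_t$ takes the normalised character $\langle\!\langle\lambda(t)\rangle\!\rangle$ of [F4] to a multiple of $\langle\!\langle\lambda(t+1)\rangle\!\rangle$, with coefficient at least $1$. So, as in Lemma 3.3, the sum of the decomposition numbers of $\langle\!\langle\lambda(t)\rangle\!\rangle$ is at most $\sqrt2L^{\mathrm{sp}}(\lambda)$ for all $t$.

Adding $a$ nodes of residue $i$ changes the weight of the block by $a(c-a)$, where $c$ is the corresponding $\mathfrak{sl}_2$-weight. Maximality gives $a\geq c$, so the weight never exceeds its initial value $w$. Since $|\lambda(t)|\to\infty$, the block is Rouquier for large $t$. Then $\lambda(t)=\tau+4\alpha\sqcup2\beta$, where $\tau$ is a $4$-bar-core and $2|\alpha|+|\beta|\leq w$ [F4, Proposition 5.1].

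By [F4, Theorem 5.3 and Corollary 4.10], the decomposition numbers of $\langle\!\langle\lambda(t)\rangle\!\rangle$ are, up to a factor at least $1$, the composition multiplicities of a tensor product of two $GL_N$-modules. One is the Frobenius twist of $\Delta^\alpha$. The other is a non-zero sum of Weyl modules whose character is the Schur P-function labelled by $\beta$. Hence
$$\operatorname{cl}\Delta^\alpha\leq\sqrt2L^{\mathrm{sp}}(\lambda).$$

We now find the shape of $\alpha$. Passing from $\lambda(t)$ to $\lambda(t+1)$ pushes the parts lying in each triple $\{y-1,y,y+1\}$, with $y\equiv2t\pmod4$, as high as possible. When $t$ is even it also inserts the part $1$ if this is absent. For $x\in4\mathbb Z$ with $x+2t\geq0$, put
$$A_t(x)=\lambda(t)'_{x+2t-1},\qquad B_t(x)=\lambda(t)'_{x+2t+2},$$
reading $A_t(x)=\infty$ if $x+2t=0$. Then
$$A_{t+1}(x)=\min\{A_t(x),B_t(x)+1\},\qquad B_{t+1}(x-4)=\min\{A_t(x),B_t(x)+2\}.$$

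Since $\Phi_\lambda(x-4)\leq\Phi_\lambda(x)+1$, induction on $t$ gives $A_t(x)\geq\Phi_\lambda(x+2)$ and $B_t(x)\geq\Phi_\lambda(x+2)-1$. In the other direction, $A_{t+1}(x)\leq A_t(x)$ and $A_{t+2}(x-4)\leq A_t(x)+1$. These give $A_t(x)\leq\Phi_\lambda(x)+1$ for all $x\geq4$, once $t$ is large.

The parts of $\lambda(t)$ greater than $2w$ are parts of $\tau+4\alpha$. So for large $t$ there is an integer $z_0$ with
$$\Phi_\lambda(4z)=A_t(4z)+O(1)=h_\alpha(z+z_0)+O(1)\qquad(z\geq1).$$
By Theorem 7.1, $\Phi_\lambda(x)=\phi(x/4)+O(m)$ for $x\geq1$, where $\phi$ is a Carter polygon on $[0,\infty)$. This proves the first statement.

Take $Y$ from Lemma 2.2, and let $\kappa$ have parts $4y+1$ for $y\in Y$. Then $\kappa'_x=\phi(x/4)+O(1)$. Also $\kappa=(4|Y|-3,\dots,5,1)+4\gamma$, where $\gamma$ is Carter with at most $|Y|$ parts. Its spin character is irreducible in characteristic $2$ by [F3, Theorem 3.3]. ∎

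### 7.3. Random characters

**Corollary 7.3.** *For every prime $p$ there is $c>0$ such that, with probability tending to $1$, a random irreducible character of $\mathfrak S_n$ has a decomposition number at least $\exp(cn)$. This holds for both the uniform and the Plancherel measures. For $p=2$, the same holds for the spin characters labelled by a uniformly random strict partition of $n$.*

*Proof.* By the limit shape theorems [V, LS, VK], $n^{-1/2}h_\lambda(n^{1/2}x)$ converges in probability, locally uniformly, to a function $\omega$ which is smooth and strictly convex on an interval. Choose a compact subinterval $I$ on which $-\omega'$ lies strictly between two consecutive elements $s<s'$ of $\Sigma$.

Any polygon has slope at most $-s'$ throughout the left half of $I$, or at least $-s$ throughout the right half. So its distance from $\omega$ on $I$ is bounded below by a positive constant. Theorem 6.1 now gives $\log L(\lambda)\geq c'n$ for some $c'>0$, with probability tending to $1$. There are only $\exp(O(\sqrt n))$ simple modules, so one of them occurs exponentially many times.

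For strict partitions, $n^{-1/2}\lambda'_{\lceil x\sqrt n\rceil}$ converges to $\omega(x)=a^{-1}\log(1+\exp(-ax))$, where $a=\pi/\sqrt{12}$ [V]. Choose $I$ on which $\frac18<-\omega'<\frac14$. The rescaled function $\Phi_\lambda$ also converges to $\omega$ on $I$, so the same argument applies using Theorem 7.2. ∎

Passing to a constituent of the restriction to a subgroup of index $2$ at worst halves the composition length. So the corollary also holds for the corresponding characters of the alternating groups and their double covers.

Finally, the exponent $2$ in Theorem 3.2 cannot be increased. By Theorem 6.1, $h_\kappa$ is within $O(1)$ of a polygon whenever $S^\kappa$ is irreducible. So the proof above shows that a typical partition of $n$ has distance $d\geq\epsilon\sqrt n$ from the set of such $\kappa$, for some $\epsilon>0$. Since $L(\lambda)\leq\sqrt{n!}$, these partitions satisfy $\log L(\lambda)=O(d^2\log d)$. We do not know whether the logarithm can be removed from this upper bound.

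## 8. Index of notation

| Symbol | Meaning | Section |
|---|---|---|
| $h_X$, $h_\lambda$ | height function | 2.1 |
| $d(\lambda,\kappa)$, $\operatorname{dur}\lambda$ | distance; side of the largest square | 2.1 |
| $H$, $u_k$ | row function; its height above a supporting line | 2.2 |
| $\delta_{t,m}$ | staircase made of $m\times m$ squares | 2.3 |
| $\Sigma_0$, $\Sigma$ | absolute slopes of Carter polygons and polygons | 2.4 |
| $\operatorname{cl}$, $\Delta^\alpha$ | composition length; Weyl module | 3.1 |
| $L$, $L_e$, $L^{\mathrm{sp}}$ | lengths of Specht modules and spin reductions | 3.1, 3.2, 7.2 |
| $R_k$, $\lambda^{[k]}$ | induction operator; limiting quotient component | 4.2 |
| $g_s$, $F_s$, $g$ | supporting line; height above it; supporting polygon | 6.1 |
| $\Phi_\lambda$ | minorant of $\lambda'$ with slopes at least $-\frac14$ | 7.2 |
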